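\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\fd}[1]{|#1\rangle}
\newcommand{\cv}{^{\smile}}
\newcommand{\dom}{\mathsf{dom}\,}
\newcommand{\fix}{\mathsf{fix}\,}
\newcommand{\REL}{\mathrm{REL}}
\newcommand{\dn}{\mathit{dn}}
\newcommand{\up}{\mathit{up}}
\newcommand{\ac}{\mathit{ac}}

\title{Algebraic Termination with Converse:\\ Incompleteness and Its Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Divergence Kleene algebras describe nontermination by an unfold axiom and a
co-induction axiom. We show that these axioms are incomplete in the presence of
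converse. An explicit termination law holds for all binary relations, but fails
in a divergence Kleene algebra that satisfies every universal law of relations
not mentioning divergence. Consequently the standard axioms for propositional
dynamic logic with repeat and converse are incomplete, although each of the two
extensions is complete by itself. We then supply what is missing. One auxiliary
operator, which returns the greatest test below an element, yields a finite
calculus that proves all relationally valid equations of the original language.
\end{abstract}

\section{Introduction}

Kleene algebras replace arguments about individual computations by calculations
with choice, composition and iteration~\cite{Kozen94}. Modal operators add
assertions about states. Desharnais, M\"oller and Struth~\cite{DMS}, building on
Goldblatt's foundational algebras~\cite{Goldblatt}, added termination: the
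\emph{divergence} $\nabla a$ of an action $a$ is the greatest test $p$ with
$p\le\fd{a}p$. They related this notion to Noetherity and L\"ob's formula, used
it to derive classical theorems on abstract reduction, and proposed the free
algebras and their decision procedures for further study. Behind this programme
lies the question whether fixpoint reasoning is enough. Does every termination
law of binary relations follow from the axioms?

Here we answer this question for equations in the presence of converse. Converse
is one of the basic operations of rewriting theory. In~\cite{DMS} it is simulated
by backward diamonds, which suffices for Newman's lemma but cannot express the
termination of a process that mixes forward and backward steps. With converse,
the tests of the algebra become the formulas of Streett's dynamic logic of
looping and converse~\cite{Streett}.

The first contribution is a negative answer.
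\begin{enumerate}[(1)]
\item We give an equation that holds for all relations and fails in a divergence
Kleene algebra with converse (Theorem~\ref{T:incomplete}).
\item The counterexample satisfies all $\nabla$-free universal sentences that
hold for relations. No further laws for star, domain or converse can therefore
close the gap.
\item The standard Hilbert system for dynamic logic with repeat and converse is
incomplete (Corollary~\ref{C:pdl}).
\end{enumerate}

The second contribution is a repair. The relational proof of our equation uses
the set of states at which a certain program can return to its starting point.
We show that access to such sets is all that is missing. If every element has a
greatest test below it, then all relationally valid equations hold
(Theorem~\ref{T:complete}).

The closest earlier results are positive. Dynamic logic is complete with
converse~\cite{Parikh}, and it is complete with repeat~\cite{SV}; see
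also~\cite{HKT}. Sedl\'ar~\cite{Sedlar} proves relational completeness for Kleene
algebra with domain and antidomain. The logic with both repeat and converse lacks
the finite model property, but is decidable~\cite{Streett,Vardi}. It embeds into
the two-way $\mu$-calculus, for which infinitary and cyclic calculi are
available~\cite{AJL,AELMV,KV}. We know of no earlier answer to the completeness
question for its own fixpoint axioms.

The text is organised as follows. Section~\ref{S:algebra} defines the algebras and
Section~\ref{S:law} presents the termination law. Sections~\ref{S:blocks}
to~\ref{S:fair} construct the counterexample. Section~\ref{S:loops}, which is
independent of that construction, proves completeness.
Section~\ref{S:conclusion} lists open problems.

\section{Divergence Kleene Algebras with Converse}\label{S:algebra}

\subsection{Modal Kleene Algebras}

A \emph{Kleene algebra} is an idempotent semiring $(S,+,\cdot,0,1)$, ordered by
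$a\le b\Leftrightarrow a+b=b$, in which $a^*b$ and $ba^*$ are the least solutions
of $b+ax\le x$ and $b+xa\le x$. A \emph{test} is an element $p\le 1$ with a
complement $\neg p$ relative to $1$. The tests form a Boolean algebra, and $p-q$
stands for $p\cdot\neg q$. The algebra is \emph{modal} if it has operators
$\fd{a}$ on tests with
\[
\fd{a}p\le q\Leftrightarrow \neg q\,a\,p\le 0,\qquad \fd{ab}p=\fd{a}\fd{b}p .
\]
We put $\dom a=\fd{a}1$. Diamonds are additive and strict in both arguments,
$\fd{a}p=\dom(ap)$, and $\dom a=0$ only if $a=0$.

\subsection{Divergence and Converse}

\begin{defi}\label{D:algebra}
A \emph{$\nabla$-Kleene algebra with converse} is a modal Kleene algebra with a
test $\nabla a$ and an element $a\cv$ for each element $a$, such that, for all
elements $a,b$ and tests $p$,
\begin{gather*}
\nabla a\le\fd{a}\nabla a,\qquad p\le\fd{a}p\Rightarrow p\le\nabla a,\\
(a+b)\cv=a\cv+b\cv,\quad (ab)\cv=b\cv a\cv,\quad (a\cv)\cv=a,\quad p\cv=p,\quad
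\dom a\le aa\cv .
\end{gather*}
An element $a$ is \emph{Noetherian} if $\nabla a=0$.
\end{defi}

The backward diamond of $a$ is $\fd{a\cv}$, so these are divergence Kleene
algebras in the sense of~\cite{DMS}.

\begin{exmp}
The binary relations on a set $M$ form such an algebra $\REL(M)$. We identify its
tests with subsets of $M$. The set $\nabla a$ consists of the points at which an
infinite $a$-sequence starts.
\end{exmp}

We use two facts from~\cite[Sections 5 and 8]{DMS}. The second is a form of
L\"ob's formula.

\begin{lem}\label{L:dms}
\begin{enumerate}[(1)]
\item $\nabla a=\fd{a}\nabla a=\nabla(a^*a)$.
\item If $a$ is Noetherian, then $p\le\fd{a^*}(p-\fd{a}p)$ for every test $p$.
\end{enumerate}
\end{lem}

\subsection{Terms and Automata}

\emph{Terms} are built from action variables and test variables by the above
operations, with $\neg$ applied to tests only. An equation or inequation is
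\emph{relationally valid} if it holds in every $\REL(M)$.

Converse can be pushed down to the action variables. These variables and their
converses are called \emph{letters}. Every term is thus a regular expression over
letters and tests, and is the value of a finite automaton with such labels, an
initial state $\iota$ and a final state $\varphi$~\cite{Kozen94}. To analyse
divergence we add a \emph{return} transition from $\varphi$ to $\iota$, labelled
by $1$.

In a relational structure, a \emph{configuration} is a pair of a point and a
state. A \emph{run} is a sequence of configurations that follows the transitions;
a test transition stays at its point. An infinite run is \emph{accepting} if it
contains infinitely many returns.

\section{A Termination Law for Relations}\label{S:law}

Let $l,r,c$ be action variables, let $g$ be a test variable, and put $s=l+r$,
$g_1=g$ and $g_0=\neg g$. Think of $l$ and $r$ as leading to the left and right
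children of a gate, of $g_1$ as the conjunctions and of $g_0$ as the
disjunctions. For $i\in\{0,1\}$ define
\begin{gather*}
z_i=g_i-\dom s,\qquad \dn_i=l+g_{1-i}\,r,\qquad \up_i=r\cv+l\cv g_{1-i},\qquad
\ac_i=l\cv g_i\,r,\\
a_i=(\dn_i^*\,z_i\,\up_i^*\,\ac_i)^*\,\dn_i^*\,z_i\,\up_i^*,\qquad
w=\neg\nabla s-\fd{s^*}(\dom s-\dom l\cdot\dom r).
\end{gather*}
The test $z_i$ describes the leaves of value $i$. The program $a_i$ tries to
verify the value $i$ by a depth-first traversal, moving down, up and across. The
test $w$ says that a point is the root of a wellfounded circuit in which each
inner gate has children on both sides.

\begin{prop}\label{P:law}
The following inequation is relationally valid:
\begin{equation}\label{E:law}
z_1\cdot\fd{(cw)^*}z_0\ \le\ \fd{c^*}\,\nabla(a_1\,c\,a_0\,c\cv).
\end{equation}
\end{prop}

\begin{proof}
Say that $x$ has an \emph{$i$-loop} if $(x,x)\in a_i$. Each of $z_i$,
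$\dn_ia_i$, $a_i\up_i$ and $a_i\ac_ia_i$ is contained in $a_i$.

We first show by induction along $s$ that each $x\in w$ has a $0$-loop or a
$1$-loop. Let $x\in g_i$. If $x$ has no children, it lies in $z_i$. Otherwise
choose a left and a right child; both lie in $w$. If both have $i$-loops, then
$(x,x)\in\dn_i\,a_i\,\ac_i\,a_i\,\up_i$. If not, one of them has a $(1-i)$-loop,
and $(x,x)\in\dn_{1-i}\,a_{1-i}\,\up_{1-i}$.

Now let $x_0,\dots,x_k$ be a $c$-path with $x_0\in z_1$, $x_k\in z_0$ and
$x_1,\dots,x_k\in w$. Then $k\ge1$. Take the last $j<k$ such that $x_j$ has a
$1$-loop. The point $x_{j+1}$ has a $0$-loop. Hence
$(x_j,x_j)\in a_1ca_0c\cv$, and $x_j$ diverges.
\end{proof}

This proof distinguishes points by their loops. When gates are shared, however, a
traversal may end at a root other than the one it left, and a diamond does not
notice the difference. We exploit this to hide the values of gates from all
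terms.

\section{Circuits with Hidden Values}\label{S:blocks}

The evaluation of Boolean expressions is a familiar source of inexpressibility
results for logics on trees; see, for example,~\cite{Potthoff}. Here we must also
handle upward moves and control where a traversal can end. For the latter
purpose each gate carries two intervals.

\begin{defi}
Fix $n\ge 13$. The \emph{block} of height $n$ consists of all \emph{gates} $x$
given by
\begin{enumerate}[$-$]
\item a \emph{level} $h\in\{0,\dots,n\}$,
\item a \emph{kind} $(v_l,v_r)\in\{0,1\}^2$, with $v_l=v_r$ if $h=0$, and
\item rational numbers $\alpha_0\le\beta_0$ and $\alpha_1\le\beta_1$.
\end{enumerate}
The \emph{value} of $x$ is $v_l\wedge v_r$ for odd $h$ and $v_l\vee v_r$ for even
$h$. We require that $\alpha_i=\beta_i$ iff $i$ is the value. The test $g$ holds
on the odd levels and at the gates of level $0$ and value $1$. The gates of level
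$n$ are called \emph{ports}.

Let $x$ have level $h\ge1$, and let $o\in\{0,1\}$ be the parity of $h$. Put
$\xi=\alpha_o$ if $v_l=o$, and $\xi=\beta_o$ otherwise. Define
\[
I^l_o=[\alpha_o,\xi],\qquad I^r_o=[\xi,\beta_o],\qquad
I^l_{1-o}=I^r_{1-o}=[\alpha_{1-o},\beta_{1-o}].
\]
For $d\in\{l,r\}$, a gate $y$ is a $d$-child of $x$ iff it has level $h-1$ and
value $v_d$, and $I^d_i\subseteq[\alpha_i(y),\beta_i(y)]$ for $i=0,1$.
\end{defi}

Let $G$ be the product of two copies of the automorphism group of
$(\mathbb{Q},<)$, the $i$-th copy acting on $\alpha_i$ and $\beta_i$. It acts by
automorphisms of the block, and transitively on the gates of a given level and
kind.

\begin{lem}\label{L:block}
\begin{enumerate}[(1)]
\item A gate of positive level has $d$-children of every kind of value $v_d$. A
gate of value $v$ and level below $n$ has $d$-parents of every kind with $v_d=v$.
\item If $(x,y)\in a_i$, then $\alpha_i(x)\ge\beta_i(y)$.
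\end{enumerate}
\end{lem}

\begin{proof}
(1) A child exists provided $I^d_i$ is a single point for $i=v_d$. If $i\neq o$,
then $x$ has value $i$ and $\alpha_i=\beta_i$. If $i=o$ and $d=l$, then
$\xi=\alpha_o$. If $i=o$ and $d=r$, then either $x$ has value $o$, or $v_l\ne o$
and $\xi=\beta_o$. The claim about parents follows by transitivity of $G$.

(2) A $\dn_i$-step does not increase $\alpha_i$, and an $\up_i$-step does not
increase $\beta_i$. On $z_i$ the two numbers agree. For an $\ac_i$-step from $y$
to $y'$, the number $\xi$ of the parent gives
$\beta_i(y)\ge\xi\ge\alpha_i(y')$.
\end{proof}

A \emph{walk} in the block follows edges labelled $l$, $r$, $l\cv$ or $r\cv$. Two
gates are \emph{$K$-similar} if they have the same level and, when this level is
below $K$, the same kind. A \emph{$K$-copy} of a walk is a walk with the same
labels whose gates are $K$-similar to the corresponding original ones.

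\begin{lem}\label{L:copy}
Let $1\le K\le n-3$.
\begin{enumerate}[(1)]
\item If $x$ and $x'$ are $(K+3)$-similar, every finite or infinite walk from $x$
has a $K$-copy from $x'$.
\item Given a walk from a port to a port, let $\rho$ consist of the pairs of end
points of its $K$-copies. Then $\rho$ is a $G$-invariant, total and surjective
relation on ports. For each $v\in\{0,1\}$ it contains a pair of ports of value
$v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If the kinds agree, apply an element of $G$. Otherwise the common level is at
least $K+3$. Call the kinds $(v,v)$ \emph{pure}. By Lemma~\ref{L:block}(1), any
sequence of labels that respects the range of levels can be followed from $x'$
through pure gates, all of one value. This settles the claim for walks that never
reach level $K$.

For the other walks it suffices to copy the part up to the first gate of level
$K$ so that the copy ends in a gate of the same kind, since $G$ then provides the
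rest. Consider the gate from which the walk first descends to level $K+1$, and
the gate from which it first descends to level $K$. Both are entered from above,
so in the copy we may choose their kinds freely among those of the current value.
One of them is a conjunction. If its value is $0$, a suitable mixed kind makes the
next gate have value $1$. The other is a disjunction and likewise permits a change
from $1$ to $0$. Using pure gates elsewhere, we reach level $K$ with any desired
value. The last step descends, so any kind of that value can be chosen.

(2) Invariance is clear. Totality is (1), and surjectivity is (1) for the reversed
walk. If the walk stays above level $K$, copy it through pure gates of value $v$.
Otherwise, copy the part before the first visit to level $K$ from a port of value
$v$. Do the same for the reversal of the part after the last such visit. Both
copies end in gates of the original kinds, so elements of $G$ let us join them to
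the middle part.
\end{proof}

\section{A Chain of Circuits}\label{S:chain}

\subsection{The Structures}

We now arrange blocks along a half-line. The structure $N_n$ consists of
\begin{enumerate}[$-$]
\item a copy of the block for each pair of integer \emph{coordinates}
$k_0,k_1\ge9$ with $|k_0-k_1|\le16$,
\item a \emph{link} $(j,t)$ for each \emph{colour} $j\in\{0,1\}$ and \emph{rank}
$t\in\mathbb{N}$, and
\item two further points $y_0$ and $y_1$.
\end{enumerate}
Outside the blocks, $g$ holds only at $y_1$, and there are no $l$- or $r$-edges.

Define $\psi:\mathbb{Q}\to\{-8,0,8\}$ to be $-8$ on the negative numbers, $0$ on
$[0,1)$ and $8$ from $1$ onwards. The \emph{$i$-sockets} of a port are as follows.
\begin{enumerate}[$-$]
\item If $\psi(\alpha_i)=\psi(\beta_i)=u$, it has the single $i$-socket $(i,u)$.
\item Otherwise it has the $i$-sockets $(1-i,u)$ for those $u\in\{-4,4\}$ with
$\psi(\alpha_i)<u<\psi(\beta_i)$.
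\end{enumerate}
The components of a socket are its \emph{colour} and its \emph{offset}. Every port
has an $i$-socket, and each of the five possible $i$-sockets belongs to some port.

The relation $e_i$ connects a link $(j,t)$ to a port of the block $(k_0,k_1)$ iff
this port has an $i$-socket $(j,u)$ with $|t-k_i-u|\le1$. In addition, $e_i$
connects $(i,9)$ to $y_i$. We put $c=e_1\cv e_0$.

The structure $M_n$ arises from $N_n$ by identifying the links $(0,n)$ and
$(1,n)$.

For a link $\lambda=(j,t)$ define the \emph{potentials} $P_j(\lambda)=t+2$ and
$P_{1-j}(\lambda)=t-2$.

\begin{lem}\label{L:potential}
\begin{enumerate}[(1)]
\item If $(\lambda,\lambda')\in e_i\,a_i\,e_i\cv$ in $N_n$, then
$P_{1-i}(\lambda')<P_i(\lambda)$.
\item In $M_n$ there is a $c$-path from $y_1$ to $y_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a port put $A=k_i+\psi(\alpha_i)$ and $B=k_i+\psi(\beta_i)$; for $y_i$ put
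$A=B=9$. Let $\lambda=(j,t)$ be connected to such a point by $e_i$. If $j=i$, then
$A=B\in[t-1,t+1]$. If $j\ne i$, then $A\le t-3$ and $B\ge t+3$. In both cases
$A\le P_i(\lambda)$ and $P_{1-i}(\lambda)<B$. Now apply Lemma~\ref{L:block}(2) and
isotony of $\psi$.

(2) Let $t\ge9$. There is a port with $0$-socket $(1,-4)$ and $1$-socket $(1,0)$.
In the block $(t+4,t+1)$ it yields an $e_0e_1\cv$-step from $(1,t)$ to $(1,t+1)$.
There is also a port with $0$-socket $(0,0)$ and $1$-socket $(0,-4)$. In the block
$(t+1,t+4)$ it yields such a step from $(0,t+1)$ to $(0,t)$. So we can ascend from
$(1,9)$ to the identified link and descend to $(0,9)$.
\end{proof}

Thus the cycle promised by Proposition~\ref{P:law} exists only because of the
identification at rank $n$. The next definition describes the sets that cannot
locate it.

\begin{defi}
Let $10\le K\le n-3$. Two distinct points are \emph{$K$-equivalent} if they are
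links of rank at least $K$, or $K$-similar gates in blocks whose coordinates are
all at least $K$. A set of points is \emph{$K$-invariant} if it is closed under
$K$-equivalence. A set of configurations is $K$-invariant if this holds for each
state separately.
\end{defi}

Invariance persists when $K$ grows. Invariant sets do not separate $(0,n)$ from
$(1,n)$, so they are also subsets of $M_n$.

\subsection{Passages}

Fix an automaton with $m$ states. Its letters are $l,r,e_0,e_1$ and their
converses, its tests are $K$-invariant sets, and it may have a return transition.
We view its runs in $M_n$ as runs in $N_n$ with additional \emph{switches} between
$(0,n)$ and $(1,n)$, which leave the state unchanged.

Put $K_0=K+25$. A link is \emph{high} if its rank is at least $K_0$, and
\emph{low} otherwise. High links are attached only to blocks with both coordinates
at least $K$, and all these blocks carry the same tests. A \emph{passage} is a
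switch-free run from one link configuration to the next. We summarise the passages
from high links in a finite graph $\Omega$ on the states. It has two sorts of
edges.
\begin{enumerate}[$-$]
\item A \emph{test edge} is a transition whose test holds on the high links. It is
\emph{marked} if it is the return.
\item A \emph{block edge} from $\sigma$ to $\tau$ is given by $i,i'\in\{0,1\}$ and
the presence or absence of a mark. It exists if some passage from a high link in
state $\sigma$ enters a block by $e_i$, leaves it by $e_{i'}\cv$ in state $\tau$,
and contains a return exactly when the mark is present.
\end{enumerate}
A block edge \emph{relates} an $i$-socket to an $i'$-socket if one of its passages
enters at a port with the first and leaves at a port with the second.

\begin{lem}\label{L:sockets}
The socket relation of a block edge is total and surjective. If $i=i'$, then for
each colour it relates two sockets of that colour.
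\end{lem}

\begin{proof}
A $K$-copy of a walk passes the same tests as the walk. So Lemma~\ref{L:copy}(2)
applies, and gives the first claim. For colour $i$, take any pair of entry and exit
ports and use $G$ to make their numbers $\alpha_i,\beta_i$ negative. For colour
$1-i$, take a pair of value $1-i$, so that $\alpha_i<\beta_i$ at both ports. Use
$G$ to move the smaller of the two numbers $\beta_i$ to $0$, and the other, if
different, to $1$. Then $\psi(\alpha_i)<\psi(\beta_i)$ at both ports.
\end{proof}

We lift $\Omega$ to a weighted graph $\Lambda$ on pairs of a state and a colour.
Test edges lift to arcs of weight $0$ that keep the colour. If a block edge from
$\sigma$ to $\tau$ relates $(j,u)$ to $(j',u')$, it lifts to arcs from
$(\sigma,j)$ to $(\tau,j')$ of all integer weights
\[
u'-u+\gamma+\varepsilon,\qquad |\varepsilon|\le2,\qquad
\gamma=0\ \text{ if } i=i',\quad |\gamma|\le16\ \text{ if } i\ne i'.
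\]
Here $\gamma$ stands for $k_{i'}-k_i$. Arcs inherit marks. By the definition of
$e_i$, the passages from a high link are described exactly by the arcs, the weight
being the change of rank. All weights lie in $[-34,34]$, and every edge can be
lifted starting from either colour.

For a strongly connected component $C$ of $\Omega$, let $\Lambda_C$ be the part of
$\Lambda$ over $C$. A closed walk in $\Lambda$ is called a \emph{cycle}. The next
lemma is the reason why colours cannot be detected.

\begin{lem}\label{L:sheets}
Let $C$ contain a block edge. Then $\Lambda_C$ is strongly connected, or its
vertices split into two \emph{sheets} as follows. Each sheet has one vertex over
each state of $C$, contains a lift of every edge of $C$, and contains cycles of
positive and of negative weight.
\end{lem}

\begin{proof}
The lifts of an edge induce a total and surjective relation on the two colours.
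Such a relation contains a permutation; choose one for each edge of $C$. This gives
a two-fold covering of $C$. Since the square of any closed walk lifts to a cycle,
the covering is strongly connected or consists of two copies of $C$.

Suppose that $\Lambda_C$ is not strongly connected. Then there are two copies,
which we take as the sheets, and arcs between them go in at most one direction. It
suffices to show that every block edge of $C$ has lifts of both signs within each
sheet. If $i\ne i'$, choose $\gamma=u-u'$ and $\varepsilon=\pm1$.

Let $i=i'$. By Lemma~\ref{L:sockets} the edge has a colour-preserving lift for each
colour. If the sheets changed colour along the edge, these two lifts would connect
them in both directions. So each sheet has the same colour at both ends of the
edge. Moreover, for some colour $j$, no socket of colour $j$ is related to one of
colour $1-j$. The socket relation is therefore total on the sockets of colour $j$
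and surjective on those of colour $1-j$. Looking at the least and the greatest
offset, we find for each colour a related pair with $u'\ge u$ and one with
$u'\le u$. Now choose $\varepsilon=1$ and $\varepsilon=-1$, respectively.
\end{proof}

\begin{lem}\label{L:drift}
There is a number $\kappa$, depending only on $m$, such that the following holds
for $n\ge K_0+\kappa$ and every component $C$.
\begin{enumerate}[(1)]
\item Suppose that $\Lambda_C$ has a negative cycle and that
$t-\kappa\ge t'\ge K_0+\kappa$. Then every link configuration over $C$ of rank $t$
reaches every one of rank $t'$.
\item Suppose that $\Lambda_C$ has a marked cycle of weight at least $0$, or has
both a marked arc and a positive cycle. Then every link configuration over $C$ of
rank at least $K_0+\kappa$ starts an accepting run without switches.
\end{enumerate}
\end{lem}

\begin{proof}
Up to repetition of arcs, there are finitely many possible graphs $\Lambda$ for a
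given $m$. So it suffices to find $\kappa$ for each of them.

(1) A cycle of weight $-d<0$ contains a lift of a block edge, whose weight can be
changed by $1$ in at least one direction. Hence its base vertex also carries a
cycle of weight $-d-1$ or $-d+1$. The negative ones among these two cycles generate
all sufficiently negative weights. In a strongly connected graph containing them,
any two vertices are therefore joined by walks of every sufficiently negative
weight $\delta$, and the weights of their initial segments are at least $\delta$
minus a constant. This proves the claim when $\Lambda_C$ is strongly connected.

Within a sheet the same argument applies to positive cycles too. By first ascending
and then descending, we can join any two vertices by a walk of any weight $\delta$,
with initial segments of weight at least $\min(0,\delta)$ minus a constant. So we
go to rank $n$, switch if necessary, and go to the target.

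(2) If $C$ has only test edges, the claim is clear. Otherwise $\Lambda_C$, if
strongly connected, or else each sheet, contains a marked cycle of weight at least
$0$. Walk to such a cycle and repeat it. The rank never falls by more than a
constant.
\end{proof}

\section{Divergence via Fair Runs}\label{S:fair}

We keep the automaton of the previous section. An infinite run is \emph{fair} if it
visits low links infinitely often or contains only finitely many switches. Let $Z$
be the set of configurations that start a fair accepting run. This set is closed
under predecessors.

\begin{lem}\label{L:invariant}
There is a number $K'$, depending only on $K$ and $m$, such that for $n\ge K'+3$
the following sets are $K'$-invariant:
\begin{enumerate}[(1)]
\item the set of configurations that can reach a given $K$-invariant set of
configurations;
\item the set $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
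Put $L_0=\kappa+68m+34$, $L_1=m(L_0+34)$, $K_1=K_0+L_1+34+\kappa+34m$ and
$K'=K_1+9$. We treat both sets together. A \emph{witness} is a finite run to the
target in (1), and a fair accepting run in (2).

Suppose that a link of rank at least $K_1$ has a witness from the state $\sigma$.
Let $\lambda$ be another link of rank at least $K_1$. From $(\lambda,\sigma)$ we
can reach any state that is accessible from $\sigma$ in $\Omega$, while losing at
most $34m$ in rank. We distinguish three cases.

\emph{The witness visits a low link.} Consider its segment from the last previous
link of rank at least $K_0+L_1$ to the first low link. This segment has no switch,
and its weight is below $-L_1$. It meets at most $m$ components, so its part over
some component $C$ has weight below $-L_0$. As $L_0>68m$, there is a negative cycle
in $\Lambda_C$. This part starts at a rank between $K_0+\kappa$ and $K_0+L_1+34$.
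From $(\lambda,\sigma)$ we go to $C$ and then, by Lemma~\ref{L:drift}(1), to the
start of this part. From there we follow the witness.

\emph{The witness has only high links, and finitely many link configurations.} Let
$\tau$ be the state of the last one. The remainder is trivial or stays in one
block. From $(\lambda,\sigma)$ we reach a high link in state $\tau$. Such a link is
connected to a port by each $e_i$, so Lemma~\ref{L:copy}(1) lets us copy the
remainder.

\emph{The witness has only high links, and infinitely many link configurations.} By
fairness it is eventually a walk in a single $\Lambda_C$, with infinitely many
marks. Ranks are bounded below, so this walk contains a marked cycle of weight at
least $0$. From $(\lambda,\sigma)$ we go to $C$ and apply Lemma~\ref{L:drift}(2).

Thus, for each state, either all links of rank at least $K_1$ have witnesses or
none has. Finally, consider two $K'$-equivalent gates. Their blocks are attached
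only to such links. By Lemma~\ref{L:copy}(1), a witness from one gate can be copied
from the other as long as it stays in the block. If it leaves through a port, the
copy can leave by the same letter, and it arrives at a link that has a witness.
\end{proof}

Now let the automaton have a return transition, and let $a$ be the relation in
$M_n$ that it defines without the return. Put $D=\{x:(x,\iota)\in Z\}$. Fairness
depends only on the tail of a run, whence $D\subseteq\fd{a}D$. The decisive fact is
that co-induction with invariant sets cannot get beyond $D$.

\begin{lem}\label{L:coinduction}
Let $L\ge10$, and let $n$ be sufficiently large in terms of $L$, $K$ and $m$. Every
$L$-invariant set $X$ with $X\subseteq\fd{a}X$ is contained in $D$.
\end{lem}

\begin{proof}
Suppose not. Let $Y$ consist of the configurations outside $Z$ that can reach
$X\times\{\iota\}$. Then $Y$ is non-empty. Since $Z$ is closed under predecessors,
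each member of $Y$ starts an accepting run that stays in $Y$.

Let $Y'$ consist of the members of $Y$ that cannot reach a low link configuration
in $Y$. If $Y'$ were empty, we could alternate returns with visits to low links and
obtain a fair accepting run from $Y$. So $Y'$ is non-empty. Each of its members
starts an accepting run in $Y'$. Such a run avoids low links and is not fair, so it
has infinitely many switches.

Any set of low link configurations is $K_0$-invariant. By Lemma~\ref{L:invariant},
$Y'$ is therefore $L'$-invariant for some $L'\ge K_0+\kappa$ that depends only on
$L$, $K$ and $m$. Let $n>L'+68m$. Call a state \emph{occupied} if $Y'$ contains its
configurations at the links of rank at least $L'$. A state at which a run in $Y'$
switches is occupied. Choose a component $C$ of $\Omega$ that has an occupied state
$\sigma$ and from which no other such component is accessible.

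Take an accepting run in $Y'$ that starts at a link of rank $L'$ in state $\sigma$.
All its switches occur over $C$, and therefore so do all its link configurations.
In particular, $\Lambda_C$ has a marked arc. Before its first switch the run gains
more than $68m$ in rank, so $\Lambda_C$ has a positive cycle. By
Lemma~\ref{L:drift}(2), the starting configuration lies in $Z$, a contradiction.
\end{proof}

\begin{thm}\label{T:incomplete}
There is a $\nabla$-Kleene algebra with converse in which the relationally valid
law~\eqref{E:law} fails. It satisfies every universal first-order sentence in the
operations $+,\cdot,0,1,{}^*,{}\cv$ and $\neg\,\mathsf{dom}$ that holds in all
algebras $\REL(M)$.
\end{thm}

\begin{proof}
Form the ultraproduct of the algebras $\REL(M_n)$, in the displayed signature, over
a non-principal ultrafilter. Call a test \emph{tame} if, for some fixed $K$, its
components are $K$-invariant for almost all $n$. The tame tests form a Boolean
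algebra containing $g$. Let $S$ be the closure of the tame tests, of $l,r,e_0,e_1$
and of their converses under $+$, $\cdot$ and ${}^*$.

The set $S$ is closed under converse. Each $a\in S$ is given by one automaton with
tame tests, so $\dom a$ is tame by Lemma~\ref{L:invariant}(1). Hence $S$ is a
subalgebra, and its tests are exactly the tame ones. It inherits all universal
sentences, among them the $\nabla$-free axioms of Definition~\ref{D:algebra}.

For $a\in S$, the sets $D$ associated with its automaton form a tame test by
Lemma~\ref{L:invariant}(2). By Lemma~\ref{L:coinduction}, this is the greatest test
$p$ of $S$ with $p\le\fd{a}p$. In particular it does not depend on the automaton.
We define $\nabla a$ to be this test. Both divergence axioms then hold.

There is no infinite $s$-sequence in $M_n$, so $\nabla s=0$ and $w=1$. By
Lemma~\ref{L:potential}(2), the left-hand side of~\eqref{E:law} contains $y_1$ for
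every $n$.

It remains to show that $b=a_1e_1\cv e_0a_0e_0\cv e_1$ has divergence $0$. Take an
automaton for this regular expression. After its first link, an accepting run
alternately performs $e_0a_0e_0\cv$ and $e_1a_1e_1\cv$. Record $P_i$ at each link
from which $e_i$ is taken. By Lemma~\ref{L:potential}(1), these numbers strictly
decrease, except across switches. They are at least $-2$, so there are infinitely
many switches. But after a visit to a low link all ranks are at most $K_0+3$, and
for large $n$ no further switch is possible. So the run visits no low link, and is
not fair. Hence $\nabla b=0$, and the right-hand side of~\eqref{E:law} is $0$.
\end{proof}

In dynamic logic, divergence is written $\Delta$ and called \emph{repeat}.

\begin{cor}\label{C:pdl}
The standard Hilbert system for propositional dynamic logic with
converse~\cite{HKT}, extended by the schemes
\[
\Delta\alpha\leftrightarrow\langle\alpha\rangle\Delta\alpha,\qquad
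[\alpha^*](\phi\to\langle\alpha\rangle\phi)\to(\phi\to\Delta\alpha),
\]
is incomplete for Kripke semantics.
\end{cor}

\begin{proof}
Interpret programs as elements and formulas as tests of the algebra just
constructed. The $\Delta$-free schemes have value $1$ because they express
relationally valid equations. The first new scheme is Lemma~\ref{L:dms}(1). The
second follows by co-induction, since $q=p-\fd{a^*}(p-\fd{a}p)$ satisfies
$q\le\fd{a}q$. Modus ponens and necessitation preserve the value $1$. The
implication expressed by~\eqref{E:law} is valid, but does not have value $1$.
\end{proof}

\section{Completeness via Loops}\label{S:loops}

In the counterexample, the points with a $1$-loop do not form a test. We now show
that deficiencies of this kind are the only obstacle to completeness.

\begin{defi}
A $\nabla$-Kleene algebra with converse \emph{has loops} if for each element $a$
there is a test $\fix a$ such that, for all tests $p$,
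\[
\fix a\le a,\qquad p\le a\Rightarrow p\le\fix a .
\]
\end{defi}

For relations, $\fix a=a\cap1$. This is the strong loop predicate of
Danecki~\cite{Danecki}, recently studied as graph loop by Nakamura~\cite{Nakamura}.
We use it only in proofs: terms remain those of Section~\ref{S:algebra}.

\begin{thm}\label{T:complete}
An equation is relationally valid iff it holds in every $\nabla$-Kleene algebra
with converse that has loops.
\end{thm}

One direction is immediate. For the other we build tree models from atoms, as Kozen
and Parikh do for dynamic logic~\cite{KP}. We summarise the excursions of a run in
the way introduced by Vardi~\cite{Vardi} for two-way automata. The tests $\fix a$
make these summaries available in the algebra.

\subsection{Combining Noetherian Elements}

We first need an algebraic counterpart of the size-change principle~\cite{LJB} and
of disjunctive wellfoundedness~\cite{PR}. L\"ob's formula takes the place of
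Ramsey's theorem.

\begin{lem}\label{L:sizechange}
Consider a finite graph whose arcs are labelled by elements of the algebra. Assume
that the label of every self-loop is Noetherian, and that for any arcs
$x\xrightarrow{a}y\xrightarrow{b}z$ there is an arc $x\xrightarrow{c}z$ with
$ab\le c$. If a family of tests satisfies
\[
p_x\le\sum_{x\xrightarrow{a}y}\fd{a}p_y\quad\text{for all }x,
\]
then all $p_x$ are $0$.
\end{lem}

\begin{proof}
Take a counterexample with as few non-zero members as possible, and let $p_x\ne0$.
For a self-loop $a$ at $x$, replace $p_x$ by $p'=p_x-\fd{a}p_x$. By
Lemma~\ref{L:dms}(2), $p_x\le\fd{a^*}p'$, so $p'\ne0$. If $b$ is the sum of the
labels from some vertex to $x$, then $ba\le b$, whence $ba^*\le b$ and
$\fd{b}p_x\le\fd{b}p'$. So the new family is again a counterexample.

Treat all self-loops at $x$ in turn. Afterwards $p_x\cdot\fd{a}p_x=0$ for each of
them, so $p_x$ is below the sum over the arcs to vertices $y\ne x$. Thus some other
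$p_y$ is non-zero. By composing arcs we see that the inequations survive when $p_x$
is replaced by $0$. This contradicts minimality.
\end{proof}

\subsection{Atoms and Paths}

Fix a relationally valid inequation $f\le f'$ and an assignment in an algebra with
loops. We do not distinguish terms from their values. Take disjoint automata for
$f$, for $f'$, and for the argument $h$ of each subterm $\dom h$ or $\nabla h$;
diamonds are expressed by $\mathsf{dom}$. Add a return transition to the automata
belonging to subterms $\nabla h$.

Let $m_{\sigma\tau}$ be the value of the regular language of all transition
sequences from $\sigma$ to $\tau$. Let $m^+_{\sigma\tau}$ be the value of those
containing a return. Then $m_{\sigma\tau}m_{\tau\upsilon}\le m_{\sigma\upsilon}$,
and the product is below $m^+_{\sigma\upsilon}$ if either factor is replaced by its
$m^+$ version.

For a state $\sigma$ in the automaton of $\dom h$ or $\nabla h$, let $n_\sigma$ be
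the value of the return-free sequences from $\sigma$ to the final state. Put
$d_\sigma=\fd{n_\sigma}1$ in the first case and $d_\sigma=\fd{n_\sigma}\nabla h$ in
the second. For the initial state, $d_\iota$ is the value of the subterm. We have
\begin{equation}\label{E:d}
\fd{y}d_\tau\le d_\sigma\ \text{ for each transition }\sigma\xrightarrow{y}\tau,
\qquad\qquad \nabla m^+_{\sigma\sigma}\le d_\sigma .
\end{equation}
The first claim is immediate. The second concerns only the case $\nabla h$. There
$m^+_{\sigma\sigma}=n_\sigma h^*k$, where $k$ is the value of the return-free
sequences from $\iota$ to $\sigma$, and $kn_\sigma\le h$. If
$p\le\fd{m^+_{\sigma\sigma}}p$, then $q=\fd{h^*k}p$ satisfies
$p\le\fd{n_\sigma}q$ and $q\le\fd{h^*h}q$. So $q\le\nabla h$ by
Lemma~\ref{L:dms}(1), and $p\le d_\sigma$.

An \emph{atom} is an atom of the finite Boolean algebra generated by the test
variables of $f$ and $f'$ and by all $d_\sigma$, $\fix m_{\sigma\tau}$ and
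$\fix m^+_{\sigma\tau}$. A \emph{path} is a word $\pi_0y_1\pi_1\cdots y_k\pi_k$ of
atoms and letters with $\pi_{i-1}y_i\pi_i\ne0$ for all $i$. It is \emph{proper} if
$k\ge1$. Paths are concatenated by fusing a common end atom.

Regular sets of guarded strings form the free Kleene algebra with tests~\cite{KS},
and the strings containing a zero step contribute nothing to a value. Hence each
regular set $W$ of paths has a value $[W]$, and this map preserves union,
concatenation and star. In particular, $m_{\sigma\tau}$ is the value of the set of
paths along which the automaton can go from $\sigma$ to $\tau$, its tests being
evaluated in the atoms.

A \emph{jump run} along a path reads the letters in order. At an atom $\pi$ it may
also jump from $\sigma$ to $\tau$, any number of times, whenever
$\pi\le m_{\sigma\tau}$. Such a jump is \emph{marked} if
$\pi\le m^+_{\sigma\tau}$, and a run is marked if one of its jumps is. By star
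induction,
\begin{equation}\label{E:jump}
\begin{aligned}
[\text{paths with a jump run from $\sigma$ to $\tau$}]&\le m_{\sigma\tau},\\
[\text{paths with a marked jump run from $\sigma$ to $\tau$}]&\le m^+_{\sigma\tau}.
\end{aligned}
\end{equation}

The \emph{profile} of a proper path records its first and last atoms, the pairs of
states joined by jump runs, and those joined by marked jump runs. There are finitely
many profiles, and they compose under concatenation. The paths of profile $\mu$ form
a regular set, whose value we write $[\mu]$. A sequence $\mu_0\mu_1\cdots$ of
profiles is \emph{bad} if there are states $\sigma_i$ such that
\begin{enumerate}[$-$]
\item for all large $i$, the profile $\mu_i$ joins $\sigma_i$ to $\sigma_{i+1}$, and
its first atom is disjoint from $d_{\sigma_i}$;
\item infinitely many of these pairs are joined by marked runs.
\end{enumerate}
If $\mu\mu\mu\cdots$ is bad, then $[\mu]$ is Noetherian. Indeed, some state $\sigma$
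recurs with a mark in between. By~\eqref{E:jump}, some positive power of $[\mu]$ is
then below $\neg d_\sigma\cdot m^+_{\sigma\sigma}$. So $p\le\fd{[\mu]}p$ implies
$p\le\neg d_\sigma$ and, by~\eqref{E:d}, $p\le d_\sigma$.

\subsection{Tree Models}

Let $\pi$ be an atom below a subterm $\dom h$. Let $W$ be the set of paths from
$\pi$ that are accepted by the automaton for $h$. For an atom below a subterm
$\nabla h$, define $W$ in the same way, without using returns, but also require the
last atom to be below $\nabla h$. In both cases $\dom[W]=\pi$. If all members of $W$
are proper, we call $W$ an \emph{obligation} of $\pi$.

Consider the following game on atoms. Refuter selects an obligation $W$ of the
current atom, and loses if there is none. Builder selects a path in $W$. Refuter
selects a proper prefix of it, by which we mean a prefix with at least one letter,
possibly the whole path. Play continues at the last atom of this prefix. Refuter
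wins an infinite play iff the profiles of the selected prefixes form a bad sequence.

\begin{lem}\label{L:game}
Builder wins from every atom.
\end{lem}

\begin{proof}
A move of Builder matters only through the set of profiles of its proper prefixes.
So this is a game on a finite graph with an $\omega$-regular winning condition. By
the theorem of B\"uchi and Landweber~\cite{BL}, one of the players has a winning
strategy with finite memory.

Suppose it is Refuter. Let $x$ range over the reachable pairs of an atom $\pi_x$ and
a memory state, and let $W_x$ be the obligation selected at $x$. Draw an arc
$x\xrightarrow{\mu}y$ whenever the strategy may answer with a prefix of profile
$\mu$ and move to $y$. Every path in $W_x$ has such a prefix, so
\[
\pi_x=\dom[W_x]\le\sum_{x\xrightarrow{\mu}y}\fd{[\mu]}\pi_y .
\]
Close the graph under composition of profiles. Builder can force any self-loop $\mu$
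to be repeated forever, so $\mu\mu\cdots$ is bad and $[\mu]$ is Noetherian.
Lemma~\ref{L:sizechange} gives $\pi_x=0$, which is impossible for an atom.
\end{proof}

Given a path $\gamma$, construct a tree $T$ as follows. Start with a chain of
distinct nodes spelling $\gamma$, and start a play at each of them. At every node,
for every obligation of its atom, attach a fresh chain spelling Builder's winning
answer. Each new node inherits the play in which Refuter selects the prefix ending
at that node. Every infinite simple path in $T$ eventually follows one play, which
Builder wins.

Write $\pi_x$ for the atom at node $x$. An edge labelled $y$ is read as $y\cv$ in
the opposite direction. Since converse is an involution fixing the tests,
$\pi_x\,y\,\pi_{x'}\ne0$ holds for every $y$-step from $x$ to $x'$, in either
direction. Interpreting the test variables by the atoms makes $T$ a relational
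structure. A \emph{labelled run} in $T$ is a run in which all tests are evaluated by
the atoms.

\begin{lem}\label{L:return}
If a labelled run leads from $(x,\sigma)$ to $(x,\tau)$, then
$\pi_x\le m_{\sigma\tau}$. If it contains a return, then
$\pi_x\le m^+_{\sigma\tau}$.
\end{lem}

\begin{proof}
We use induction on the length of the run. The claim holds for empty runs and test
transitions, and is preserved by concatenation. As $T$ is a tree, the remaining case
is a $y$-step to a neighbour $x'$, followed by a shorter run from $(x',\sigma')$ to
$(x',\tau')$ and a $y\cv$-step back. Then
\[
\dom(y\pi_{x'})\le y\,\pi_{x'}\,y\cv\le y\,m_{\sigma'\tau'}\,y\cv\le m_{\sigma\tau}.
\]
The test on the left is thus below $\fix m_{\sigma\tau}$, and it meets $\pi_x$.
Since $\pi_x$ is an atom, $\pi_x\le\fix m_{\sigma\tau}\le m_{\sigma\tau}$. The
argument for $m^+$ is the same.
\end{proof}

Consequently, erasing the closed excursions from a labelled run leaves a jump run
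along a simple path, with returns turned into marks.

\begin{lem}\label{L:truth}
A test subterm $p$ of $f$ or $f'$ holds at a node $x$ of $T$ iff $\pi_x\le p$.
\end{lem}

\begin{proof}
We use induction on $p$. Only $\dom h$ and $\nabla h$ need attention. By the
induction hypothesis, the runs of the automaton for $h$ are its labelled runs.
By~\eqref{E:d}, the property $\pi_x\le d_\sigma$ of a configuration $(x,\sigma)$ is
inherited by its predecessors.

If $\dom h$ holds at $x$, then $\pi_x\le d_\iota$ follows from $d_\varphi=1$.
Conversely, if $\pi_x\le\dom h$, a path in the corresponding set $W$ starts at $x$
by construction. Likewise, if $\pi_x\le\nabla h$, there is an $h$-step to a node
whose atom is below $\nabla h$. Iterating shows that $\nabla h$ holds at $x$.

Suppose finally that an accepting run starts at $(x,\iota)$ although
$\pi_x\not\le\nabla h$. Then $\pi_{x'}d_\sigma=0$ for all its configurations
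$(x',\sigma)$. If it visits some node infinitely often, then some configuration
$(x',\sigma)$ recurs with a return in between. Lemma~\ref{L:return} gives
$\pi_{x'}\le m^+_{\sigma\sigma}$, whence
$\pi_{x'}\le\nabla m^+_{\sigma\sigma}\le d_\sigma$, a contradiction. Otherwise,
erasing excursions yields a jump run with infinitely many marks along an infinite
simple path. The play followed by this path then has a bad sequence of profiles,
although Builder wins it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:complete}]
Let $\gamma$ be a path accepted by the automaton for $f$, and build $T$ from
$\gamma$. By Lemma~\ref{L:truth}, $f$ relates the two ends of the initial chain. By
validity, so does $f'$. The corresponding run is a labelled run, again by
Lemma~\ref{L:truth}. Erasing its excursions gives a jump run along $\gamma$ from the
initial to the final state of the automaton for $f'$. The value of the set of all
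such $\gamma$ is $f$. Hence $f\le f'$ by~\eqref{E:jump}.
\end{proof}

The proof of Newman's lemma in~\cite{DMS} assumes a complete test algebra. For
algebras that are \emph{extensional}, meaning that $\fd{a}\le\fd{b}$ implies
$a\le b$, this assumption yields every relationally valid equation.

\begin{cor}
An extensional $\nabla$-Kleene algebra with converse and a complete test algebra
satisfies all relationally valid equations.
\end{cor}

\begin{proof}
By extensionality, $p\le a$ iff $pq\le\fd{a}q$ for all tests $q$. This condition on
$p$ is preserved by suprema, so the algebra has loops.
\end{proof}

\section{Conclusion}\label{S:conclusion}

We have shown that unfolding and co-induction do not capture relational termination
once actions may run backwards. The failure occurs for an equation in three action
variables and one test variable, and no additional $\nabla$-free universal law
removes it. Its cause is that a termination proof may depend on which excursions
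return to their origin, while the language cannot name the states where they do. One
auxiliary operator with two axioms restores completeness. The resulting theory is
decidable in exponential time by Vardi's procedure~\cite{Vardi}, since $f\le f'$ is
relationally valid iff $\fd{f}p\le\fd{f'}p$ is, for a fresh test variable $p$.

We have not settled the following questions.
\begin{enumerate}[$\bullet$]
\item Can the relationally valid equations be derived from finitely many valid
quasi-equations that do not use an auxiliary operator?
\item Is the smaller equational theory of all $\nabla$-Kleene algebras with converse
decidable?
\end{enumerate}

\end{document}
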